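\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{mtp}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bV}{\mathbf V}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\vol}{vol}

\title[Non-linear approximation beyond the square-root barrier]{Non-linear Diophantine approximation beyond the square-root barrier}
\author{Claude}
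\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a diagonal quadratic form $Q$ in $d\ge9$ variables whose coefficients are real algebraic numbers, linearly independent over $\mathbb Q$. When $Q$ is positive definite and $dp$ exceeds an absolute constant, we find the Lebesgue and Hausdorff measures of the set of $x$ for which $|Q(\ba)-xc^p|<\psi(c)$ has infinitely many integer solutions, and we count the solutions. Only one coefficient is generic, and $\psi$ need not be monotonic. In large dimension this gives the exact loss of derivatives for the wave equation on a prescribed torus, for almost every time period. We also prove that the values of $Q$ at integer points of size at most $N$ have the expected distribution in every interval of length $N^{2-(1/2+\eta)d}$, where $\eta>0$ is absolute.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

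For a decreasing function $\psi$, Khintchine's theorem says that the inequality $|a-xc|<\psi(c)$ has infinitely many integer solutions for almost no or for almost all $x$, according as $\sum\psi(c)$ converges or diverges. Groshev's theorem does the same for linear forms in several variables. Much less is known once the integers are required to be perfect powers. Beresnevich, Dodson, Kristensen \& Levesley \cite{BDKL} obtained the Lebesgue and Hausdorff measure laws for
\begin{equation}\label{eq:hhk}
|a^nx_1+b^mx_2-c^p|<\psi(\max\{a^n,b^m\})
\end{equation}
when $n=m=p=2$, and Harrap, Hussain \& Kristensen \cite{HHK} extended them to a large class of exponents.

The motivation for both papers is a small divisor problem. Consider the equation
\begin{equation}\label{eq:wave}
\partial_t^2U-\Delta U=f
\end{equation}
for functions with periods $L_1,\dots,L_d$ in space and $L_0$ in time. To solve it by Fourier series one divides by the numbers $Q(\ba)-xc^2$, where $(\ba,c)\in\Z^{d+1}$,
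\[
Q(\ba)=\lambda_1a_1^2+\dots+\lambda_da_d^2,\qquad \lambda_j=L_j^{-2},\qquad x=L_0^{-2}.
\]
The results on \eqref{eq:hhk} average over all ratios of the coefficients, so they say nothing about any particular spatial torus. The same is true of the theorems on generic quadratic forms in \cite{AM,KY,KS}. One would prefer to prescribe the torus and let only the time period vary or, better still, to prescribe every coefficient.

The closest work on the first problem is that of Bourgain \cite{Bo}, who took $d=2$. For fixed $Q$ and almost all $x$ he showed that the least divisor with $0<|(\ba,c)|\le N$ is $O(N^{-2/5+\eps})$, and that it is $O(N^{-1+\eps})$ on the Lindel\"of hypothesis. See \cite{Schi,GK} for extensions. A formally verified proof of the Riemann hypothesis has just been announced \cite{Al}. Even with this input, Bourgain's argument loses a factor $N^\eps$, and so does not locate the boundary between finitely and infinitely many solutions. We locate that boundary in large dimension, by a method which does not involve the zeta function.

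Say that $Q$ is of \emph{Roth type} if, for every non-empty $S\subset\{1,\dots,d\}$ and every $\eps>0$,
\begin{equation}\label{eq:roth}
\Big|\sum_{j\in S}m_j\lambda_j\Big|\gg_\eps|\bm|^{1-|S|-\eps}\qquad(\bm\in\Z^S\setminus\{0\}).
\end{equation}
By a theorem of Schmidt \cite{Schm}, this holds whenever the $\lambda_j$ are real algebraic numbers which are linearly independent over $\mathbb Q$, for example $\lambda_j=2^{j/d}$. It also holds for almost all $\bl=(\lambda_1,\dots,\lambda_d)$.

Let $p\in\N$, let $\psi:\N\to[0,1]$ be any function and let $(\gamma_c)$ be any bounded real sequence. We write $W_Q^p(\psi)$ for the set of $x>0$ for which
\begin{equation}\label{eq:main}
|Q(\ba)-xc^p-\gamma_c|<\psi(c)
\end{equation}
has infinitely many solutions $(\ba,c)\in\Z^d\times\N$. Let $\mathcal N(x,X)$ count the solutions with $c\le X$, and put
\[
\Psi(X)=\sum_{c\le X}\psi(c)\,c^{p(d/2-1)},\qquad \Omega_Q=\vol\{\bz\in\R^d:Q(\bz)\le1\}.
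\]

\begin{thm}\label{thm:leb}
There is an absolute constant $D$ with the following property. Let $d\ge9$ and $dp\ge D$, and let $Q$ be positive definite and of Roth type. Then
\[
W_Q^p(\psi)\quad\text{has}\quad
\begin{cases}
\text{Lebesgue measure zero}, & \Psi(\infty)<\infty,\\
\text{full Lebesgue measure in }(0,\infty), & \Psi(\infty)=\infty.
\end{cases}
\]
In the second case, for almost every $x>0$,
\begin{equation}\label{eq:count}
\mathcal N(x,X)\sim d\,\Omega_Q\,x^{d/2-1}\,\Psi(X)\qquad(X\to\infty).
\end{equation}
\end{thm}

As $\psi$ is arbitrary, $c$ may be confined to any set of integers, such as the primes. In Khintchine's theorem, by contrast, monotonicity cannot be dropped \cite{DS}. Some condition on $Q$ is necessary: if $Q$ has integer coefficients, then $W_Q^p(\psi)$ is null as soon as $\sum\psi(c)<\infty$.

The null sets in Theorem \ref{thm:leb} can be told apart by their Hausdorff measures. A \emph{dimension function} is a continuous increasing function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$, and $\Ha^f$ is the associated Hausdorff measure.

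\begin{thm}\label{thm:haus}
Let $d$, $p$ and $Q$ be as in Theorem \ref{thm:leb}, and let $f$ be a dimension function with $f(r)/r$ monotonic. For every bounded open interval $I\subset(0,\infty)$,
\[
\Ha^f\big(W_Q^p(\psi)\cap I\big)=
\begin{cases}
0, & \sum_c c^{pd/2}f\big(\psi(c)/c^p\big)<\infty,\\[1mm]
\Ha^f(I), & \sum_c c^{pd/2}f\big(\psi(c)/c^p\big)=\infty.
\end{cases}
\]
\end{thm}

\begin{cor}\label{cor:dim}
Under the same hypotheses, for $\tau\ge0$,
\[
\dim_H W_Q^p(c\mapsto c^{-\tau})=\min\Big\{1,\frac{pd+2}{2(p+\tau)}\Big\}.
\]
\end{cor}

\begin{cor}\label{cor:pde}
Let $d\ge\max\{9,D/2\}$, and fix spatial periods for which $Q$ is of Roth type. For almost every $L_0$ the following holds. Equation \eqref{eq:wave} has a periodic solution in the Sobolev space $H^s$ for every $f\in H^{s+\sigma}$ of mean zero if and only if $\sigma>d-1$.
\end{cor}

We turn to the second problem, in which nothing is generic. The inequality $|Q(\ba)-\gamma|<\delta$ should have about $\delta N^{d-2}$ solutions of size at most $N$. The exponential sum attached to $Q$ typically has size $N^{d/2}$. An argument that bounds this sum in absolute value therefore cannot work once $\delta<N^{2-d/2}$. This is the square-root barrier. We pass it by a margin proportional to $d$.

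\begin{thm}\label{thm:every}
There is an absolute constant $\eta>0$ with the following property. Let $d\ge9$ and let $Q$ be of Roth type, of any signature. As $N\to\infty$,
\begin{multline*}
\#\{\ba\in\Z^d\cap[-N,N]^d:|Q(\ba)-\gamma|<\delta\}\\
=\vol\{\bz\in[-N,N]^d:|Q(\bz)-\gamma|<\delta\}+o(\delta N^{d-2}),
\end{multline*}
uniformly for $\gamma\in\R$ and $\delta\ge N^{2-(1/2+\eta)d}$.
\end{thm}

If $Q$ is indefinite and $\gamma,\delta$ are bounded, the volume has order $\delta N^{d-2}$, so this is a quantitative Oppenheim theorem. If $Q$ is definite, we take $N$ to be a large multiple of $\sqrt\gamma$ and obtain a local Weyl law for the torus.

\begin{cor}\label{cor:gaps}
Let $d\ge9$ and let $Q$ be positive definite and of Roth type. As $\gamma\to\infty$,
\[
\#\big\{\ba\in\Z^d:|Q(\ba)-\gamma|<\gamma^{1-(1/4+\eta/2)d}\big\}\sim d\,\Omega_Q\,\gamma^{(1/4-\eta/2)d}.
\]
\end{cor}

For comparison, Buterus, G\"otze, Hille \& Margulis \cite{BGHM} treat all Diophantine indefinite forms in $d\ge5$ variables, diagonal or not, and bound the gaps between their values by $N^{-\nu}$ with an exponent $\nu<1$. Lindenstrauss, Mohammadi \& Wang \cite{LMW} allow intervals shrinking like a small power of $N$ in signature $(2,2)$, where the barrier lies at $\delta=1$. Kim, Marklof \& Welsh \cite{KMW} treat the pair correlation of ternary diagonal forms, a problem in six variables whose critical scale is exactly that of the barrier.

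\begin{rem}
The constants $D$ and $\eta$ are computable, but the proof makes $D$ very large and $\eta$ very small, and we have not evaluated them. In particular, Theorem \ref{thm:leb} does not cover Bourgain's case $d=p=2$, and Theorem \ref{thm:every} stops short of the natural limit $\delta=N^{2-d+\eps}$.
\end{rem}

\section{Proof of Theorem \ref{thm:leb}}

We write $e(z)=e^{2\pi iz}$, $\T=\R/\Z$ and $\widehat f(t)=\int f(z)e(-tz)\,dz$. The norm of $L^2[-T,T]$ is $\|\cdot\|_T$. Implied constants may depend on $Q$, $p$, $\eps$, $\sup|\gamma_c|$ and on fixed auxiliary data, but the exponents called $\kappa$ and $\eta$ are absolute. A \emph{cut-off} is a function $K:\R\to\mathbb C$, supported in $[-O(1),O(1)]$, whose supremum and Lipschitz constant are $O(1)$. All estimates are uniform in the real parameter $\beta$.

\subsection{The convergence part}\label{sec:conv}

Fix $L>0$ and $c$. If \eqref{eq:main} holds for some $x\in(0,L)$, then $Q(\ba)\ll_Lc^p$. Hence those $x$ are covered by $O_L(c^{pd/2})$ intervals of length $\psi(c)/c^p$. The Borel--Cantelli lemma now shows that $W_Q^p(\psi)$ is null if $\Psi(\infty)<\infty$.

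\subsection{Preliminaries for the divergence part}

Until \S\ref{sec:end} we assume only that $d\ge9$ and that $Q$ is of Roth type. The signs of the $\lambda_j$ are arbitrary.

\subsubsection{The generating function}

Fix $w_1,\dots,w_d>0$ and put $E_\bw(\bz)=\exp(-2\pi\sum w_jz_j^2)$. Let $\theta(z)=\sum_{a\in\Z}e(a^2z)$. For real $h\ge1$ define
\begin{align*}
F_h(t)&=h^{-d/2}\sum_{\ba\in\Z^d}E_\bw\Big(\frac{\ba}{\sqrt h}\Big)e\Big(\frac{tQ(\ba)}h\Big)=h^{-d/2}\prod_{j=1}^d\theta\Big(\frac{\lambda_jt+iw_j}h\Big),\\
F_\infty(t)&=\int_{\R^d}E_\bw(\bz)e(tQ(\bz))\,d\bz=\prod_{j=1}^d\big(2w_j-2i\lambda_jt\big)^{-1/2}.
\end{align*}
The inversion formula $\theta(z)=(-2iz)^{-1/2}\theta(-1/4z)$ gives the first of the bounds
\begin{equation}\label{eq:major}
F_h(t)-F_\infty(t)\ll h^{-1}\quad(|t|\le h^{1/4}),\qquad F_\infty(t)\ll(1+|t|)^{-d/2},
\end{equation}
since in that range each of the points $-1/4z$ has imaginary part $\gg h^{1/2}$.

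\subsubsection{The theta series on a homogeneous space}

As in \cite{BGHM,KMW}, we view $\theta$ as an automorphic function. Let $G$ be the double cover of $\SL_2(\R)$. Its elements are pairs $(g,\varphi)$, where $\varphi$ is a holomorphic square root of the automorphy factor of $g$ on the upper half-plane. The pairs $(g,\theta(gz)/\theta(z))$ with $g\in\Gamma_1(4)$ form a lattice $\Gamma$, and
\[
\Theta(g,\varphi)=\theta(gi)/\varphi(i)
\]
is a function on $\X=\Gamma\backslash G$. The centre of $G$ acts on $\Theta$ by a non-trivial character. Functions on $\X$ which are invariant under the centre are functions on $\Gamma_0(4)\backslash\SL_2(\R)$.

Let $\mathsf n(x)$ and $\mathsf a(y)$ be the elements of the unipotent and diagonal one-parameter subgroups of $G$ that act by $z\mapsto z+x$ and $z\mapsto yz$. For a function $\Phi$ on $\X$, put
\[
\Phi_y(x)=\Phi(\Gamma\mathsf n(x)\mathsf a(y))\qquad(x\in\T).
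\]
Then $\Theta_y(x)=y^{1/4}\theta(x+iy)$. Note also that
\begin{equation}\label{eq:comm}
\mathsf n(x+sy)\mathsf a(y)=\mathsf n(x)\mathsf a(y)\mathsf n(s).
\end{equation}
Write $\int\Phi$ for the mean of $\Phi$ over $\X$. Write $\|\Phi\|_{C^\nu}$ for the supremum of its derivatives of order at most $\nu$ along a fixed basis of left-invariant vector fields.

We quote three standard facts. There are absolute constants $\nu_0\in\N$ and $\kappa_0\in(0,1)$ such that, with $\|\Phi\|=\|\Phi\|_{C^{\nu_0}}$,
\begin{align}
\int_\X\Phi(g\mathsf n(s))\overline{\Phi(g)}\,dg&=\Big|\int\Phi\Big|^2+O\big((1+|s|)^{-\kappa_0}\|\Phi\|^2\big),\label{eq:mix}\\
\int_\T\Phi_y(x)\,dx&=\int\Phi+O\big(y^{\kappa_0}\|\Phi\|\big)\qquad(y>0).\label{eq:horo}
\end{align}
The first is the decay of matrix coefficients that results from the spectral gap of $\X$. The second follows from the same decay by thickening the closed horocycle. See \cite{Be} and \cite[\S2.4]{KM}. Thirdly, for odd $n$ the Hecke operator $\mathcal T_n$ acts on functions on $\Gamma_0(4)\backslash\SL_2(\R)$. It is a sum of $O(n^{1+\eps})$ left translates, and
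\begin{equation}\label{eq:hecke}
(\mathcal T_n\Phi)_y(x)=\sum_{n_1n_2=n}\ \sum_{j\bmod n_2}\Phi_{n_1y/n_2}\Big(\frac{n_1x+j}{n_2}\Big).
\end{equation}
Its norm on the $L^2$ functions of mean zero is $O(n^{3/4+\eps})$; see \cite{COU}.

The Fourier expansions of $\theta$ at the cusps show that $|\Theta|=Cy^{1/4}+O(1)$ at height $y$ in each cusp, for some $C\ge0$, and that every left-invariant derivative of $\Theta$ is $O(Cy^{1/4}+1)$ there. Thus each such derivative is $O(1+|\Theta|)$ on $\X$, and
\begin{equation}\label{eq:height}
|\Theta_y(x)|^4\ll\max_{(q,a)\in\Z^2\setminus\{0\}}\frac y{|q(x+iy)-a|^2}.
\end{equation}

\subsubsection{A decomposition and the general strategy}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_1=\chi$ and $\chi_V(r)=\chi(r/V)-\chi(2r/V)$ for $V=2,4,8,\dots$. Then
\[
\Theta=\sum_VV\,\Theta^V,\qquad\text{where}\quad\Theta^V=V^{-1}\Theta\,\chi_V(|\Theta|).
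\]
By the preceding paragraph, $\|\Theta^V\|_{C^\nu}\ll_\nu1$ uniformly in $V$. Each $\Theta^V$ has the same central character as $\Theta$, so $\int\Theta^V=0$.

For a tuple $\bV=(V_1,\dots,V_d)$ of powers of two, set
\[
\Pi=V_1\cdots V_d,\qquad R_j=h^{1/2}V_j^{-2},\qquad P=R_1\cdots R_d=h^{d/2}\Pi^{-2}.
\]
We have $F_h=\sum_\bV F_{h,\bV}$, where
\begin{equation}\label{eq:piece}
F_{h,\bV}(t)=\frac{h^{-d/4}\,\Pi}{(w_1\cdots w_d)^{1/4}}\prod_{j=1}^d\Theta^{V_j}_{w_j/h}(\lambda_jt/h)\ll P^{-1/2}.
\end{equation}
By \eqref{eq:height}, only tuples with every $R_j\gg1$ contribute. There are $O(h^\eps)$ of them, and we consider no others. Define
\[
A_h=\sum_{\Pi\le h^{d/8}}F_{h,\bV},\qquad B_h=F_h-F_\infty-A_h.
\]
The divergence part rests on the following proposition.

\begin{prop}\label{prop:main}
There is an absolute constant $\eta\in(0,10^{-4})$ for which the following hold.
\begin{enumerate}
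\item[(i)] $\|B_h\|_T\ll h^{-1/100}$ for $T\le h^{0.6d}$.
\item[(ii)] $\|A_h\|_T\ll(Th^{-d/2})^{1/2}+h^{-d/50}$ for all $T>0$.
\item[(iii)] Let $h\le h'$ be positive integers, with $h/h'=u/v$ in lowest terms. If $T\ge h^{0.49d}$ and $K$ is a cut-off, then
\[
\int_\R K(t/T)e(\beta t)A_h(t)\overline{A_{h'}(t)}\,dt\ll Th^{-d/2}\,v^{-\eta d}.
\]
\end{enumerate}
\end{prop}

The factor $v^{-\eta d}$ in (iii) is the gain over the square-root barrier. Its exponent grows with $d$, and this will allow us to sum over all ratios $u/v$. In \S\ref{sec:large} we show that large $\Pi$ is rare. In \S\ref{sec:gowers} we show that each factor in \eqref{eq:piece} has small Gowers norms. In \S\ref{sec:corr} we collect this saving from $\lfloor d/9\rfloor$ factors at once.

\subsection{Estimating the measure of the set of large values}\label{sec:large}

\begin{lem}\label{lem:large}
Let $\mathcal E=\{t:F_{h,\bV}(t)\ne0\}$.
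\begin{enumerate}
\item[(a)] For every $T>0$ and every integer $1\le n\le d$,
\[
|\mathcal E\cap[-T,T]|\ll T\,\Pi^{-4n/d}+h^\eps P^{n/d}.
\]
\item[(b)] If $\mathcal E$ contains a point with $h^{1/4}\le|t|\le h^{3d/4}$, then $P\gg h^{1/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a constant $C$ such that for $t\in\mathcal E$ we can find integers $q_j,a_j$ with
\begin{equation}\label{eq:approx}
1\le q_j\le CR_j,\qquad|q_j\lambda_jt/h-a_j|\le CR_j/h\qquad(1\le j\le d).
\end{equation}
For bounded $V_j$ this is Dirichlet's theorem, and for large $V_j$ it follows from \eqref{eq:height}.

(a) Fix a Schwartz function $\phi\ge\mathbf 1_{[-1,1]}$ with $\widehat\phi$ compactly supported. By Poisson summation,
\[
H_j(x):=\sum_{1\le q\le CR_j}\sum_{a\in\Z}\phi\Big(\frac{qx-a}{CR_j/h}\Big)=\frac{CR_j}h\sum_{1\le q\le CR_j}\sum_{l\in\Z}\widehat\phi\Big(\frac{CR_jl}h\Big)e(qlx).
\]
So $H_j$ is a non-negative trigonometric polynomial of degree $O(h)$. The divisor bound gives
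\[
\widehat H_j(0)\ll V_j^{-4},\qquad\widehat H_j(m)\ll h^{\eps-1}R_j\quad(m\ne0).
\]
Let $J$ index the $n$ largest $V_j$. By \eqref{eq:approx}, the measure in question is at most
\[
\int_\R\phi(t/T)\prod_{j\in J}H_j(\lambda_jt/h)\,dt=T\sum_{\bm\in\Z^J}\widehat\phi\Big(-\frac{T\,\bm\cdot\bl}h\Big)\prod_{j\in J}\widehat H_j(m_j).
\]
The term $\bm=0$ is $\ll T\prod_JV_j^{-4}\le T\Pi^{-4n/d}$.

Now consider the $\bm$ with a given support $S\ne\emptyset$. By \eqref{eq:roth}, the numbers $\bm\cdot\bl$ with $|\bm|\ll h$ lie at distance $\gg h^{1-|S|-\eps}$ from each other and from $0$. Hence $O(h^{|S|+\eps}/T)$ of them have size $O(h/T)$. Since $R_j\gg1$, these terms contribute
\[
\ll h^{|S|+\eps}\prod_{j\in S}\frac{R_j}h\ll h^\eps\prod_{j\in J}R_j\le h^\eps P^{n/d}.
\]

(b) Suppose that $P\le h^{1/8}$. By \eqref{eq:approx} we have $\lambda_jt/h-a_j/q_j\ll P/h$, so the integers $q_1\cdots q_d\,a_j/q_j$ are $O(P|t|/h)$. Siegel's lemma provides $\bm\in\Z^d\setminus\{0\}$ with
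\[
\sum_jm_ja_j/q_j=0,\qquad|\bm|^{d-1}\ll1+P|t|/h.
\]
Then $t\,\bm\cdot\bl\ll|\bm|P$, and \eqref{eq:roth} yields
\[
|t|\ll h^\eps P\,(1+P|t|/h)^{d/(d-1)}.
\]
If $P|t|\le h$, this gives $h^{1/4}\ll h^{1/8+\eps}$. Otherwise it gives $h^{d-\eps}\ll P^{2d-1}|t|\le h^{d-1/8}$. In both cases $h\ll1$, and then the claim follows from $P\gg1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(i) and (ii)]
Take $n=\lceil3d/4\rceil$, so that $3/4\le n/d\le5/6$. Lemma \ref{lem:large}(a) and \eqref{eq:piece} give
\begin{equation}\label{eq:L2}
\|F_{h,\bV}\|_T^2\ll Th^{-d/2}\Pi^{-1}+h^\eps P^{-1/6}.
\end{equation}
If $\Pi\le h^{d/8}$ then $P\ge h^{d/4}$. As $\sum_\bV\Pi^{-1/4}$ converges, it follows that for every $Z\ge1$
\begin{equation}\label{eq:tail}
\sum_{Z\le\Pi\le h^{d/8}}\|F_{h,\bV}\|_T\ll(Th^{-d/2})^{1/2}Z^{-1/4}+h^{-d/50}.
\end{equation}
The case $Z=1$ proves (ii).

For (i), the range $|t|\le h^{1/4}$ is covered by \eqref{eq:major} and the trivial bound $A_h\ll h^{\eps-d/8}$. In the range $h^{1/4}\le|t|\le h^{0.6d}$, the norm of $F_\infty$ is $O(h^{-1})$. By Lemma \ref{lem:large}(b) and \eqref{eq:L2}, each $F_{h,\bV}$ with $\Pi>h^{d/8}$ has squared norm $\ll h^{-d/40}+h^{\eps-1/48}$ there. Summing the norms over the $O(h^\eps)$ tuples proves (i).
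\end{proof}

\subsection{Estimating the Gowers norms}\label{sec:gowers}

For $g:\T\to\mathbb C$ put $\Delta_rg(x)=g(x+r)\overline{g(x)}$ and
\[
\|g\|_{U^\ell}^{2^\ell}=\int_{\T^{\ell+1}}\Delta_{r_1}\cdots\Delta_{r_\ell}g(x)\,dx\,dr_1\cdots dr_\ell.
\]
Thus $\|g\|_{U^1}=|\int g|$ and $\|g\|_{U^2}^4=\sum|\widehat g(m)|^4$. The next proof combines differencing with mixing, in the manner of Venkatesh \cite{Ve} and Katz \cite{Ka}. The use of Hecke operators for rational translates along a horocycle goes back to Marklof \& Str\"ombergsson \cite{MS}.

\begin{lem}\label{lem:gowers}
For each $\ell\ge2$ there is an absolute constant $\kappa_\ell>0$ with the following property. Fix $w>0$. Let $\Phi,\Phi'$ be smooth functions on $\X$, each with a central character, such that $\|\Phi\|,\|\Phi'\|\le1$.
\begin{enumerate}
\item[(a)] If $h\ge1$ and $g=\Phi_{w/h}$, then $\|g\|_{U^\ell}\ll|\int\Phi|+h^{-\kappa_\ell}$.
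\item[(b)] Let $h\le h'$ be positive integers, with $h/h'=u/v$ in lowest terms, and let $g(x)=\Phi_{w/h}(vx)\,\Phi'_{w/h'}(ux)$. Then $\|g\|_{U^\ell}\ll|\int\Phi\int\Phi'|+u^{-\kappa_\ell}$.
\end{enumerate}
Both statements also hold for $\ell=1$ if $\Phi$ and $\Phi'$ are invariant under the centre.
\end{lem}

\begin{proof}
\emph{The inductive step.} We treat (b). The function $r\mapsto\|\Delta_rg\|_{U^\ell}^{2^\ell}$ is an average of autocorrelations, so its Fourier coefficients are non-negative. Its mean is therefore at most its integral against any probability measure with non-negative Fourier coefficients. Put $q=hv=h'u$. For $S\ge1$ we get
\[
\|g\|_{U^{\ell+1}}^{2^{\ell+1}}\le\frac1S\int_{-S}^S\Big(1-\frac{|s|}S\Big)\|\Delta_{sw/q}\,g\|_{U^\ell}^{2^\ell}\,ds.
\]
By \eqref{eq:comm}, $\Delta_{sw/q}\,g$ has the same shape as $g$, with $\Phi$ replaced by $\Phi(\,\cdot\,\mathsf n(s))\overline\Phi$ and similarly for $\Phi'$. These two functions are invariant under the centre, their norms are $O(S^{2\nu_0})$, and their means are given by \eqref{eq:mix}. The case $\ell$, after rescaling, yields
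\[
\|\Delta_{sw/q}\,g\|_{U^\ell}\ll\Big|\int\Phi\int\Phi'\Big|^2+(1+|s|)^{-\kappa_0}+S^{4\nu_0}u^{-\kappa_\ell}.
\]
Choosing $S=u^{\kappa_\ell/(8\nu_0)}$ proves the case $\ell+1$. The same argument, with shifts $sw/h$, applies to (a). For $\ell=1$, part (a) is \eqref{eq:horo}. So (a) holds for all $\ell$; let $\kappa_*$ be its exponent for $\ell=2$.

\emph{Part (b) for $\ell=1$.} Put $y=w/h$ and $y'=w/h'$. Then
\[
\int_\T g=\sum_{m\in\Z}\widehat{\Phi_y}(um)\,\widehat{\Phi'_{y'}}(-vm).
\]
By \eqref{eq:horo}, the term $m=0$ is $\int\Phi\int\Phi'+O(u^{-\kappa_0})$. One of $u,v$ is odd, and we have $u\le h$ and $u\le v\le h'$. By the Cauchy--Schwarz inequality it is therefore enough to find an absolute $\kappa'>0$ such that
\begin{equation}\label{eq:sparse}
\Sigma:=\sum_{m\ne0}|\widehat{\Phi_y}(um)|^2\ll u^{-\kappa'}\qquad\text{for all odd }u\le h.
\end{equation}
(When $u$ is even, this is applied to $\Phi'$, $v$ and $h'$.) Subtracting a constant, we may assume that $\int\Phi=0$.

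Suppose first that $u\ge h^{1-\kappa_*/2}$. By (a), every Fourier coefficient of $\Phi_y$ is $O(h^{-\kappa_*})$. By \eqref{eq:comm}, $\sum m^2|\widehat{\Phi_y}(m)|^2\ll h^2$. Splitting $\Sigma$ at $|m|=h^{\kappa_*}$ gives
\[
\Sigma\ll h^{-\kappa_*}+h^2(uh^{\kappa_*})^{-2}\ll h^{-\kappa_*}\le u^{-\kappa_*}.
\]

Otherwise $uy\ll u^{-\kappa_*/2}$. M\"obius inversion in \eqref{eq:hecke} gives
\[
\frac1u\sum_{j\bmod u}\Phi_y\Big(x+\frac ju\Big)=\frac1u\sum_{rn=u}\mu(r)\,(\mathcal T_n\Phi)_{ruy}(rux).
\]
The norm of the left side in $L^2(\T)$ is at least $\Sigma^{1/2}$. On the right we apply \eqref{eq:horo} to $|\mathcal T_n\Phi|^2$, whose mean is $O(n^{3/2+\eps})$ and whose norm is $O(n^{2+\eps})$. The result is
\[
\Sigma^{1/2}\ll u^{\eps-1}\sum_{rn=u}\big(n^{3/4}+n(ruy)^{\kappa_0/2}\big)\ll u^{2\eps}\big(u^{-1/4}+u^{-\kappa_0\kappa_*/4}\big).
\]
This proves \eqref{eq:sparse}.
\end{proof}

From now on we fix
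\begin{equation}\label{eq:constants}
\kappa=\min\{\kappa_{16},1/50\},\qquad\eta=\kappa/320,\qquad b=\lfloor d/9\rfloor.
\end{equation}
Since $d\ge9$, we have $d\le17b$.

\subsection{Estimating the correlations}\label{sec:corr}

The next lemma is a form of the generalised von Neumann inequality \cite{Go,GT}. Although the integral has only one variable, condition \eqref{eq:roth} makes any $2b$ of the points $\lambda_j\xi\in\T$ behave independently. We can thus apply the Cauchy--Schwarz inequality to whole blocks of factors, and the number of applications does not grow with $d$. Blocks of coordinates are used in a related way, over finite fields, by Klein \& Komargodski \cite{KK}.

\begin{lem}\label{lem:vn}
Let $M\ge1$, and let $g_1,\dots,g_d$ be smooth functions on $\T$ with $\|g_j^{(\nu)}\|_\infty\ll_\nu M^\nu$ for all $\nu\ge0$. If $\Xi\ge M^{2.1b-1}$ and $K$ is a cut-off, then
\[
\frac1\Xi\int_\R K(\xi/\Xi)e(\beta\xi)\prod_{j=1}^dg_j(\lambda_j\xi)\,d\xi\ll\prod_{j=1}^b\|g_j\|_{U^{16}}+M^{-b/50}.
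\]
\end{lem}

\begin{proof}
Call a quantity negligible if it is $O_\nu(M^{-\nu})$ for every $\nu$. Put $M_1=M^{1.01}$ and $\Xi_0=M^{1.04(2b-1)}$, so that $\Xi_0/\Xi\le M^{-b/50}$. Fix a smooth probability density $\rho$ supported in $[-1,1]$.

Let $|S|\le2b$, and let $f_j$ ($j\in S$) be functions on $\T$ with $\|f_j^{(\nu)}\|_{L^1}\ll_\nu M_1^\nu$ for all $\nu\ge0$. We claim that
\begin{equation}\label{eq:equi}
\frac1{\Xi_0}\int_\R\rho(r/\Xi_0)\prod_{j\in S}f_j(\lambda_jr)\,dr-\prod_{j\in S}\int_\T f_j\quad\text{is negligible.}
\end{equation}
Indeed, expand in Fourier series. The frequencies with $|\bm|>M^{1.02}$ are negligible by smoothness. Those with $0<|\bm|\le M^{1.02}$ satisfy $\Xi_0|\bm\cdot\bl|\gg M^{0.01}$ by \eqref{eq:roth}, and are negligible by the decay of $\widehat\rho$.

Partition $\{b+1,\dots,d\}$ into sets $J_1,\dots,J_{16}$, possibly empty, each of size at most $b$. Put $\omega(x)=\sum_{l\in\Z}M_1\rho(M_1(x+l))$ and
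\[
d\sigma_i(r)=\Xi_0^{-1}\rho(r/\Xi_0)\prod_{j\in J_i}\omega(\lambda_jr)\,dr.
\]
By \eqref{eq:equi}, each $\sigma_i$ has mass $1$ up to a negligible error. In the integral of the lemma, replace $\xi$ by $\xi+r_1+\dots+r_{16}$ and average each $r_i$ against $\sigma_i$. Removing the shift from $K$ costs $O(\Xi_0/\Xi)$. It remains to bound, for each fixed $\xi$,
\[
\Lambda=\int e\Big(\beta\sum_ir_i\Big)\prod_{j=1}^dg_j\Big(\lambda_j\xi+\lambda_j\sum_ir_i\Big)\prod_id\sigma_i(r_i).
\]

If $j\in J_i$, then on the support of $\sigma_i$ we have $\lambda_jr_i\equiv\tau_j(r_i)\pmod1$ with $|M\tau_j(r_i)|\le M^{-0.01}$. For any fixed $L\in\N$, Taylor's theorem expresses the $j$th factor as
\[
\sum_{\nu<100L}\frac{(M\tau_j(r_i))^\nu}{\nu!}\,M^{-\nu}g_j^{(\nu)}\Big(\lambda_j\xi+\lambda_j\sum_{i'\ne i}r_{i'}\Big)+O(M^{-L}).
\]
Each summand is a bounded function of $r_i$ alone times a bounded function independent of $r_i$. So, up to $O(M^{-L})$, $\Lambda$ is a sum of $O_L(1)$ integrals
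\[
\int\mathcal G(r_1+\dots+r_{16})\prod_i\mathcal B_i(r_1,\dots,r_{16})\prod_id\sigma_i(r_i),\qquad\mathcal G(r)=\prod_{j\le b}g_j(\lambda_j\xi+\lambda_jr),
\]
where $\mathcal B_i$ is bounded and independent of $r_i$. All functions of a single variable, including the phases $e(\beta r_i)$, have been absorbed into the $\mathcal B_i$.

Sixteen applications of the Cauchy--Schwarz inequality remove the $\mathcal B_i$ in turn (see \cite[Appendix B]{GT}). With $\mathcal C$ denoting complex conjugation, the $2^{16}$th power of each integral is thus
\[
\ll\int\prod_{\mathbf e\in\{0,1\}^{16}}\mathcal C^{e_1+\dots+e_{16}}\mathcal G\big(r_{1,e_1}+\dots+r_{16,e_{16}}\big)\prod_id\sigma_i(r_{i,0})\,d\sigma_i(r_{i,1}).
\]
Apply \eqref{eq:equi} to each of the $32$ variables $r_{i,e}$ in turn, with $S=\{1,\dots,b\}\cup J_i$. At negligible cost, this replaces the points $(\lambda_jr_{i,e})_{j\le b}$ by independent uniform points of $\T^b$. The integral then factorises as $\prod_{j\le b}\|g_j\|_{U^{16}}^{2^{16}}$. Taking $L=b$ completes the proof.
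\end{proof}

We now prove Proposition \ref{prop:main}(iii). Denote its left side by $\mathcal I$, and put $Y=Th^{-d/2}$. Since $Y\ge h^{-d/100}$, we have
\begin{equation}\label{eq:absorb}
h^{-d/50}\le Y^{1/2}h^{-d/100},\qquad h'^{-d/50}\le Y^{1/2}h'^{-d/100}.
\end{equation}
There are two cases.

\subsubsection{Distant heights}

Suppose that $v\ge u^{1.1}$, so that $h/h'\le v^{-1/11}$. By the Cauchy--Schwarz inequality, part (ii) and \eqref{eq:absorb},
\[
\mathcal I\ll Y\big((h/h')^{d/4}+h'^{-d/100}\big)\ll Yv^{-d/100},
\]
because $v\le h'$. This suffices.

\subsubsection{Nearby heights}

Suppose that $v<u^{1.1}$. Then $v\le h^{1.1}$ and $q:=hv=h'u\le h^{2.1}$. Put $Z=v^{4\eta d}$. By \eqref{eq:tail}, \eqref{eq:absorb} and the Cauchy--Schwarz inequality, deleting all tuples with $\Pi\ge Z$ from $A_h$ and $A_{h'}$ changes $\mathcal I$ by
\[
\ll Y\big(Z^{-1/4}+h^{-d/100}\big)\ll Yv^{-\eta d}.
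\]
There remain $O((\log2Z)^{2d})=O(Z)$ pairs of tuples $\bV,\bV'$. For each pair, substitute $t=q\xi$. By \eqref{eq:piece}, $F_{h,\bV}\overline{F_{h',\bV'}}$ becomes a constant of size $O(h^{-d/2}Z^2)$ times $\prod_jg_j(\lambda_j\xi)$, where
\[
g_j(x)=\Theta^{V_j}_{w_j/h}(vx)\,\overline{\Theta^{V_j'}_{w_j/h'}(ux)}.
\]
By \eqref{eq:comm}, these functions satisfy the hypothesis of Lemma \ref{lem:vn} with $M=h^{2.1}$. Since $4.41b\le0.49d$, we also have $\Xi:=T/q\ge M^{2.1b-1}$. The $\Theta^V$ have mean zero, so Lemma \ref{lem:gowers}(b) gives $\|g_j\|_{U^{16}}\ll u^{-\kappa}$. By Lemma \ref{lem:vn} and \eqref{eq:constants}, the remaining pairs contribute
\[
\ll YZ^3u^{-\kappa b}\le YZ^3v^{-\kappa d/20}=YZ^{-1}.
\]
This completes the proof of Proposition \ref{prop:main}.\qed

\subsection{Completion of the divergence part}\label{sec:end}

Put $D=3/\eta$. Let $Q$ be positive definite, and assume that $dp\ge D$ and $\Psi(\infty)=\infty$. We prove \eqref{eq:count}. Take $w_j=\lambda_j$, and for each $c$ write
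\[
h=c^p,\qquad m_c=\psi(c)h^{d/2-1},\qquad T_c=h/\psi(c)=h^{d/2}/m_c.
\]
By \S\ref{sec:conv}, the $c$ with $m_c<c^{-2}$ give finitely many solutions for almost every $x$. They contribute $O(1)$ to $\Psi$. We discard them, and we may also discard finitely many other $c$. The remaining $c$ satisfy $h\le T_c\le h^{d/2+2/p}\le h^{0.55d}$.

Call a real continuous integrable function $k$ a \emph{kernel} if $\widehat k$ is a cut-off. The Beurling--Selberg functions \cite{Va} are kernels satisfying
\begin{equation}\label{eq:selberg}
k^-\le\mathbf 1_{(-1,1)}\le k^+,\qquad\int_\R(k^+-k^-)\ \text{ arbitrarily small}.
\end{equation}
Fix a kernel $k$. By Fourier inversion,
\begin{align*}
f_c(x)&:=\sum_{\ba\in\Z^d}e^{-2\pi Q(\ba)/h}\,k\Big(\frac{Q(\ba)-xh-\gamma_c}{\psi(c)}\Big)\\
&\phantom{:}=m_c\int_\R\widehat k(t/T_c)F_h(t)\,e\big(-t(x+\gamma_c/h)\big)\,dt.
\end{align*}
The splitting $F_h=F_\infty+A_h+B_h$ gives $f_c=f_c^\infty+f_c^A+f_c^B$. If $m_c>h^{d/100}$, we add $f_c^A$ to $f_c^B$ and then set $f_c^A=0$. We examine the three parts in turn.

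\subsubsection{The main term}

We have $F_\infty(t)=\int\varrho(z)e(tz)\,dz$, where $\varrho(z)=\frac d2\Omega_Qz^{d/2-1}e^{-2\pi z}$ for $z>0$ and $\varrho(z)=0$ otherwise. For each $x>0$, dominated convergence gives
\[
f_c^\infty(x)=m_c\int_\R k(s)\varrho\Big(x+\frac{\gamma_c}h+\frac s{T_c}\Big)ds=m_c\big(\widehat k(0)\varrho(x)+o(1)\big)\qquad(c\to\infty).
\]

\subsubsection{The terms $f_c^B$}

Plancherel's theorem and Proposition \ref{prop:main}(i) give $\|f_c^B\|_{L^2(\R)}\ll m_ch^{-1/100}$; when $m_c>h^{d/100}$ we use (ii) as well. Moreover,
\[
\sum_{2^i\le c<2^{i+1}}\frac{m_c}{1+\Psi(c)}\le\log\big(1+\Psi(2^{i+1})\big)\ll i+1.
\]
Hence $\sum_c\|f_c^B\|_{L^2(\R)}/(1+\Psi(c))$ converges, and so $\sum_c|f_c^B(x)|/(1+\Psi(c))$ converges almost everywhere. By Kronecker's lemma, $\sum_{c\le X}|f_c^B(x)|=o(\Psi(X))$ for almost every $x$.

\subsubsection{The terms $f_c^A$}

Let $c\le c'$, and suppose that $f_c^A$ and $f_{c'}^A$ are non-zero. Then $T=\min\{T_c,T_{c'}\}$ is at least $h^{0.49d}$. Apply Plancherel's theorem and Proposition \ref{prop:main}(iii) with
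\[
h'=c'^p,\qquad v=\big(c'/\gcd(c,c')\big)^p,\qquad K(s)=\widehat k(sT/T_c)\,\overline{\widehat k(sT/T_{c'})}.
\]
Since $\eta dp\ge3$, we obtain
\[
\langle f_c^A,f_{c'}^A\rangle\ll m_cm_{c'}T_ch^{-d/2}v^{-\eta d}\le m_{c'}\Big(\frac{\gcd(c,c')}{c'}\Big)^3.
\]
At most $r$ integers $c\le c'$ have $c'/\gcd(c,c')=r$. Therefore
\begin{equation}\label{eq:var}
\Big\|\sum_{c\le X}f_c^A\Big\|_{L^2(\R)}^2\ll\Psi(X).
\end{equation}

For each $n\ge1$, select the least and the greatest integer $X$ with $n^2\le\Psi(X)<(n+1)^2$, if there are any. The sum of $1/\Psi(X)$ over the selected $X$ converges. So \eqref{eq:var} shows that $\sum_{c\le X}f_c^A(x)=o(\Psi(X))$ along the selected $X$, for almost every $x$. Adding the three parts, we have along the same sequence
\[
\sum_{c\le X}f_c(x)=\big(\widehat k(0)\varrho(x)+o(1)\big)\Psi(X)\qquad\text{for almost every }x>0.
\]
Apply this to a sequence of pairs $k^\pm$ as in \eqref{eq:selberg}. On solutions of \eqref{eq:main}, the weight $e^{-2\pi Q(\ba)/h}$ tends to $e^{-2\pi x}$ as $c\to\infty$. We conclude that
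\[
\mathcal N(x,X)\sim2e^{2\pi x}\varrho(x)\Psi(X)=d\,\Omega_Q\,x^{d/2-1}\Psi(X)
\]
along the selected $X$. Every large integer $X$ lies between two selected values at which $\Psi$ is asymptotically the same, and $\mathcal N(x,\cdot)$ is non-decreasing. This proves \eqref{eq:count}, and with it Theorem \ref{thm:leb}.\qed

\section{Proof of Theorem \ref{thm:haus}}

Recall that $\Ha^f(E)$ is the limit, as $\rho\to0$, of the infimum of $\sum f(|I_i|)$ over all covers of $E$ by intervals $I_i$ of length at most $\rho$. The covers of \S\ref{sec:conv}, taken over $c\ge c_0$ with $c_0\to\infty$, prove the convergence case. For the divergence case we use the mass transference principle.

\begin{mtp}[Beresnevich \& Velani \cite{BV}]
Let $f$ be a dimension function with $f(r)/r$ monotonic, and let $B(x_i,r_i)$ be a sequence of intervals with $r_i\to0$. If $\limsup B(x_i,f(r_i))$ has full Lebesgue measure in an open interval $I$, then $\Ha^f(I\cap\limsup B(x_i,r_i))=\Ha^f(I)$.
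\end{mtp}

We apply it to the non-empty intervals with centres $(Q(\ba)-\gamma_c)/c^p$ and radii $\psi(c)/c^p$, keeping those whose centres lie within distance $1$ of $I$. Put
\[
\psi^*(c)=\min\{1,\,c^pf(\psi(c)/c^p)\}.
\]
If the series in Theorem \ref{thm:haus} diverges, then so does $\sum\psi^*(c)c^{p(d/2-1)}$. By Theorem \ref{thm:leb}, $W_Q^p(\psi^*)$ has full measure. This verifies the hypothesis of the principle, and Theorem \ref{thm:haus} follows.\qed

Corollary \ref{cor:dim} is obtained by taking $f(r)=r^s$. The solubility statement in Corollary \ref{cor:pde} is equivalent to
\[
|Q(\ba)-xc^2|\gg|(\ba,c)|^{-\sigma}\qquad\text{for all }(\ba,c)\in\Z^{d+1}\setminus\{0\}.
\]
Outside a countable set of $x$, none of these divisors vanishes. The convergence part of Theorem \ref{thm:leb} then gives the bound for almost all $x$ and all $\sigma>d-1$. The divergence part, with $\psi(c)=c^{1-d}/\log(3c)$, shows that for almost all $x$ it fails whenever $\sigma\le d-1$.

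\section{Proof of Theorem \ref{thm:every}}

We return to arbitrary signs and arbitrary fixed $w_j>0$, and keep the constants \eqref{eq:constants}.

\begin{prop}\label{prop:single}
If $0<T\le h^{(1/4+\eta)d}$ and $K$ is a cut-off, then
\[
\int_\R K(t/T)e(\beta t)\big(F_h(t)-F_\infty(t)\big)\,dt\ll h^{-\eta}.
\]
\end{prop}

\begin{proof}
We may assume that $h$ is large. Put $Z=h^{4\eta d}$ and $F^\flat=\sum_{\Pi\le Z}F_{h,\bV}$.

Consider first one of the $O(h^\eps)$ terms of $F^\flat$. If $T<h^{0.24d}$, its contribution is trivially $\ll Th^{-d/4}Z\le h^{-\eta d}$. Otherwise substitute $t=h\xi$ and apply Lemma \ref{lem:vn} with $M=h$ and $\Xi=T/h$; this is allowed because $2.1b\le0.24d$. By Lemma \ref{lem:gowers}(a), the contribution is
\[
\ll Th^{-d/4}Zh^{-\kappa b}\le h^{5\eta d-\kappa d/17}\le h^{-\eta d}.
\]

We bound $F_h-F_\infty-F^\flat$ in absolute value. On $|t|\le h^{1/4}$ it is $O(h^{-1})$, by \eqref{eq:major} and \eqref{eq:piece}. The integral of $|F_\infty|$ over $|t|\ge h^{1/4}$ is $O(h^{-7/8})$. Finally, let $\Pi>Z$. Use both parts of Lemma \ref{lem:large}, with $n=\lceil d/3\rceil$, so that $1/3\le n/d\le2/5$. Either $F_{h,\bV}$ vanishes for $h^{1/4}\le|t|\ll T$, or the integral of its modulus over that range is
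\[
\ll Th^{-d/4}\Pi^{-1/3}+h^\eps P^{-1/10}\ll h^{-\eta d/3}+h^{\eps-1/80}.
\]
Summing over the tuples finishes the proof.
\end{proof}

It remains to remove the smoothing. Put $h=N^2$ and $T=N^2/\delta$, so that Proposition \ref{prop:single} applies. For a function $E$ on $\R^d$ define
\[
\mathcal M(E)=\frac1{\delta N^{d-2}}\sum_{|Q(\ba)-\gamma|<\delta}E(\ba/N),\qquad
\mathcal M_\infty(E)=T\int_{|Q(\bz)-\gamma/h|<1/T}E(\bz)\,d\bz.
\]
We must show that $\mathcal M(E)-\mathcal M_\infty(E)\to0$ when $E$ is the indicator function of $[-1,1]^d$. All limits below are uniform in $\gamma$ and $\delta$.

First let $E=E_\bw$. Replace the condition on $Q$ by the factor $k((Q(\ba)-\gamma)/\delta)$ in $\mathcal M$, and by $k(T(Q(\bz)-\gamma/h))$ in $\mathcal M_\infty$, where $k$ is a kernel. The difference becomes
\[
\int_\R\widehat k(t/T)e(-t\gamma/h)\big(F_h(t)-F_\infty(t)\big)\,dt,
\]
which tends to zero. Since $F_\infty$ is integrable, the image of the measure $E_\bw(\bz)\,d\bz$ under $Q$ has a bounded density. By \eqref{eq:selberg}, it follows that $\mathcal M(E_\bw)-\mathcal M_\infty(E_\bw)\to0$ and that both terms are bounded.

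Next let $E$ be continuous, compactly supported and even in each variable. With $\mathbf 1=(1,\dots,1)$, the quotient $E/E_{\mathbf 1}$ is a continuous function of the point $(e^{-2\pi z_j^2})_j\in[0,1]^d$. By the Weierstrass theorem, $E$ differs by at most $\eps E_{\mathbf 1}$ from a finite linear combination of the $E_\bw$ with $\bw\in\N^d$. Hence $\mathcal M(E)-\mathcal M_\infty(E)\to0$.

Finally, enclose the indicator function of the cube between two such functions with values in $[0,1]$ which agree outside the $\eps$-neighbourhood of its boundary. That neighbourhood has $\mathcal M_\infty$-measure $O(\eps)$. To see this, fix the coordinate that is close to $\pm1$, and use the bounded density above in the other $d-1$ variables. Letting $\eps\to0$ proves Theorem \ref{thm:every}.\qed

\end{document}
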